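\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Rigidity of free boundary surfaces by a flow]{Rigidity of area-minimizing free boundary surfaces by forced mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ambrozio's local splitting theorem for area-minimizing free boundary surfaces in mean convex three-manifolds. We move the surface with normal speed $1-H$ and read the splitting off one monotone quantity. The proof uses neither the stability inequality nor a foliation by constant mean curvature surfaces. The global rigidity theorems for disks follow as well.
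\end{abstract}

\maketitle

\section{Introduction and statements of the results}

A surface that minimizes area in a three-manifold $M$, while its boundary is free to slide along $\partial M$, is minimal and meets $\partial M$ at a right angle. Lower bounds for the scalar curvature of $M$ and the mean curvature of $\partial M$ restrict the size and topology of such a surface. Ambrozio \cite{A} proved that in the borderline case the metric is a product near the surface. The purpose of this paper is to give a simpler proof of his theorem.

The subject goes back to Schoen and Yau \cite{SY}, who combined the second variation of area with the Gauss equation and the Gauss--Bonnet theorem. Fischer-Colbrie and Schoen \cite{FCS} studied the equality case along the surface itself. Rigidity in a whole neighborhood of a closed surface is due to Cai and Galloway \cite{CG}, to Bray, Brendle and Neves \cite{BBN} and to Nunes \cite{N}, who treated $\kappa=0$, $\kappa>0$ and $\kappa<0$, respectively, in the following statement.

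\begin{theorem}[\cite{CG,BBN,N}]\label{closed}
Let $\Sigma$ be a closed, orientable, embedded, two-sided, locally area-minimizing surface in a three-manifold of scalar curvature at least $2\kappa$. If $\Sigma$ has area $|\Sigma|$ with $\kappa|\Sigma|=2\pi\chi(\Sigma)$, then it has a neighborhood isometric to $((-\epsilon,\epsilon)\times\Sigma,dt^2+g_\Sigma)$.
\end{theorem}

Micallef and Moraru \cite{MM} unified the three proofs, and \cite{A} carries their argument over to surfaces with boundary. It has four steps. Stability shows that $\Sigma$ is ``infinitesimally rigid'', so that its Jacobi operator is the Laplacian with Neumann condition. Inverting this operator modulo constants, one constructs a foliation by constant mean curvature surfaces. An integro-differential inequality, studied separately for each sign of the curvature bound, shows that the leaves minimize area too. Finally, the first step is applied again to every leaf. The case analysis can be shortened by a lemma of Gronwall type due to Mendes \cite{Me}, but the later treatments known to us keep this scheme; see for instance \cite{BC,FN}.

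We now fix the setting. Manifolds and surfaces are smooth and connected, and surfaces are compact. We write $R^M$ for the scalar curvature of $(M,g)$, $X$ for the outward unit normal of $\partial M$, and $H^{\partial M}$ for the trace of $\nabla X$ on $\partial M$. \emph{Mean convex} means $H^{\partial M}\geq0$. An embedded surface $S$ is \emph{properly embedded} if $S\cap\partial M=\partial S$, and \emph{free boundary} if moreover its outward conormal is $X$. Its area and boundary length are $|S|$ and $|\partial S|$. When $R^M$ and $H^{\partial M}$ are bounded below, we put, following \cite{A},
\[
I(S)=\tfrac12\inf R^M\,|S|+\inf H^{\partial M}\,|\partial S|.
\]
A surface is \emph{locally area-minimizing} if no nearby properly immersed surface has smaller area, and \emph{locally length-minimizing} curves in $\partial M$ are defined likewise. It suffices to understand ``nearby'' in the $C^{2,\alpha}$ topology, for a fixed $\alpha\in(0,1)$; see also the remark closing Section \ref{local}. The main theorem of \cite{A} is the following.

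\begin{theorem}[Ambrozio]\label{mainA}
Suppose that the three-manifold $(M,g)$ has mean convex boundary and that $\inf R^M>-\infty$. Let $\Sigma$ be a properly embedded, two-sided, locally area-minimizing free boundary surface with $I(\Sigma)=2\pi\chi(\Sigma)$. Suppose also that either
\begin{itemize}
\item[i)] every component of $\partial\Sigma$ is locally length-minimizing in $\partial M$, or
\item[ii)] $\inf H^{\partial M}=0$.
\end{itemize}
Then $\Sigma$ has a neighborhood isometric to $((-\epsilon,\epsilon)\times\Sigma,dt^2+g_\Sigma)$. The induced metric $g_\Sigma$ has Gaussian curvature $\frac12\inf R^M$, and $\partial\Sigma$ has geodesic curvature $\inf H^{\partial M}$ in $\Sigma$.
\end{theorem}

Our proof moves $\Sigma$ through free boundary surfaces $\Sigma_t$ with normal speed $1-H$, where $H$ is the mean curvature. After rescaling the metric, we show that
\[
e^{-t}\left(\int_{\Sigma_t}\big(1-\log(1-H)\big)\,dA-|\Sigma|\right)
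\]
is nonincreasing. Since $\Sigma$ minimizes area, this quantity has to vanish identically, and then the normal field of the surfaces $\Sigma_t$ is parallel.

Thus the four steps above are replaced by one computation. Nothing has to be known in advance about the Jacobi operator of $\Sigma$, and there are no cases. The analytic input, in place of the elliptic theory used in \cite{A}, is short-time existence for a scalar parabolic equation, which involves no curvature or stability assumption. With the boundary terms deleted, the same argument proves Theorem \ref{closed}.

The model for the computation is Geroch's monotonicity of the Hawking mass under inverse mean curvature flow \cite{G,HI}, which Marquardt \cite{Ma} extended to free boundaries. There too, the variation of $H$ is divided by the speed and integrated. We have not found the flow and the monotone quantity above used for splitting theorems before. The final passage from a parallel field to a product is as in \cite{BBN,MM,N}.

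To state the global results, let $\mathcal F_M$ consist of the immersed disks in $M$ whose boundary lies in $\partial M$ and is not contractible there. Set
\[
\mathcal A=\inf_{S\in\mathcal F_M}|S|,\qquad \mathcal L=\inf_{S\in\mathcal F_M}|\partial S|.
\]

\begin{theorem}[Ambrozio]\label{mainB}
If the three-manifold $(M,g)$ is compact, $\partial M$ is mean convex and $\mathcal F_M\neq\emptyset$, then
\begin{equation}\label{global}
\tfrac12\inf R^M\,\mathcal A+\inf H^{\partial M}\,\mathcal L\leq2\pi.
\end{equation}
In case of equality, the universal cover of $M$ is isometric to $(\mathbb R\times\Sigma_0,dt^2+g_0)$, where $(\Sigma_0,g_0)$ is a disk of Gaussian curvature $\frac12\inf R^M$ whose boundary has geodesic curvature $\inf H^{\partial M}$.
\end{theorem}

\begin{theorem}[Ambrozio]\label{mainC}
Under the hypotheses of Theorem \ref{mainB}, let $\inf R^M=-2$. Let $\hat\Sigma$ be a disk solving the Plateau problem for an embedded curve in $\partial M$ that has length $\mathcal L$ and is not contractible in $\partial M$. Then $|\hat\Sigma|\geq\inf H^{\partial M}\,\mathcal L-2\pi$. In case of equality, the universal cover of $M$ splits as in Theorem \ref{mainB}, with $g_0$ of curvature $-1$.
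\end{theorem}

We derive these two theorems as in \cite{A}, from the work of Meeks and Yau and a continuation argument, except that inequality \eqref{global} also comes from the flow.

\section{An integral identity}

For a surface with unit normal $N$, let $B=g(\nabla_{\cdot}N,\cdot)$ be the second fundamental form, $H=\tr B$, and $K$ the Gaussian curvature. Let $k$ be the geodesic curvature of the boundary. If the surface is free boundary and $\tau$ is a unit tangent to its boundary, then $k=g(\nabla_\tau X,\tau)$, so
\begin{equation}\label{Hk}
H^{\partial M}=k+g(\nabla_NX,N).
\end{equation}

The next proposition is the Schoen--Yau rearrangement, written for a foliation. Its constant mean curvature case appears in \cite{A}.

\begin{proposition}\label{identity}
Assume that $R^M$ and $H^{\partial M}$ are bounded below. Let an open subset of $M$ be smoothly foliated by free boundary surfaces, with unit normal field $N$, and regard $H$ as a function on this set. Then every leaf $S$ satisfies
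\[
\int_S N(H)\,dA\leq 2\pi\chi(S)-I(S)-\frac12\int_S\big(H^2+|\nabla N|^2\big)\,dA.
\]
\end{proposition}

\begin{proof}
The field $Y=\nabla_NN$ is tangent to the leaves, $\dv N=H$, and $|\nabla N|^2=|B|^2+|Y|^2$. Commuting derivatives in $\nabla_i(N^j\nabla_jN^i)$ gives
\[
\dv Y=N(H)+Ric(N,N)+|B|^2.
\]
Also $\dv Y=\dv_SY+g(\nabla_NY,N)=\dv_SY-|Y|^2$. By the Gauss equation, $Ric(N,N)=\frac12(R^M+H^2-|B|^2)-K$. Therefore
\[
\dv_SY=N(H)+\tfrac12\big(R^M+H^2+|B|^2\big)+|Y|^2-K.
\]
On $\partial M$ we have $g(N,X)=0$. Differentiating this in the direction $N$ and using \eqref{Hk}, we get $g(Y,X)=k-H^{\partial M}$. The divergence theorem on $S$ and the Gauss--Bonnet theorem now give
\[
\int_S\Big(N(H)+\tfrac12\big(R^M+H^2+|B|^2\big)+|Y|^2\Big)dA+\int_{\partial S}H^{\partial M}dL=2\pi\chi(S),
\]
which implies the assertion.
\end{proof}

\section{Construction of the flow}

We use the classical local existence theorem for quasilinear parabolic equations with an oblique boundary condition.

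\begin{theorem}\label{pde}
On a compact manifold with boundary $\Sigma$, with a fixed connection $D$, consider the problem
\[
\begin{cases}
\partial_tu=a^{ij}(x,u,Du)D_{ij}u+b(x,u,Du)&\text{in }\Sigma,\\
c^i(x,u)D_iu=h(x,u)&\text{on }\partial\Sigma,\\
u(\cdot,0)=0.
\end{cases}
\]
Suppose that, for $(u,Du)$ near zero, the coefficients are smooth, $(a^{ij})$ is positive definite and $c$ is transverse to $\partial\Sigma$. Suppose also that $h(x,0)=0$. Then for each $\beta\in(0,1)$ there are $T>0$ and a solution $u\in C^{2+\beta,1+\beta/2}(\Sigma\times[0,T])$, which is smooth for $t>0$.
\end{theorem}

See \cite[Theorem 8.5.4]{Lu} for existence, and \cite[Chapter IV]{LSU} for the linear Schauder theory, which also gives the smoothness. These sources work in Euclidean domains; as usual, the linear theory passes to compact manifolds by a partition of unity, and the fixed point argument is unchanged. This is the standard way to start the free boundary mean curvature flow (compare \cite{St}), and our equation differs from that one by a lower order term.

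\begin{proposition}\label{flow}
Let $\Sigma$ be a properly embedded free boundary minimal surface with unit normal $N_0$. There are free boundary surfaces $\Sigma_t$, $0\leq t<T$, with $\Sigma_0=\Sigma$, that move with normal speed $\rho=1-H$ and have the following properties.
\begin{itemize}
\item[a)] The family is continuous in $C^{2,\alpha}$ for $t\geq0$ and smooth for $t>0$, and $|H|\leq\frac12$.
\item[b)] It foliates a one-sided neighborhood $U$ of $\Sigma$, on the side to which $N_0$ points. Its unit normal field $N$ is continuous on $U$ and smooth on $U\setminus\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Extend $N_0$ to a vector field tangent to $\partial M$. Its flow identifies a neighborhood of $\Sigma$ with $\Sigma\times(-\delta,\delta)$, with coordinates $(x,r)$. We look for $\Sigma_t$ as the zero set of $w=r-u(x,t)$. This graph has normal $\nabla w/|\nabla w|$, normal speed $\partial_tu/|\nabla w|$ and mean curvature $\tr_{\Sigma_t}\nabla^2w/|\nabla w|$. So we must solve
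\[
\partial_tu=|\nabla w|-\tr_{\Sigma_t}\nabla^2w\quad\text{in }\Sigma,\qquad X(w)=0\quad\text{on }\partial\Sigma.
\]
The first equation has the form in Theorem \ref{pde}, with $(a^{ij})$ the inverse of the induced metric. For the second, write $X=c^i\partial_i+h\,\partial_r$. Then $c$ is transverse to $\partial\Sigma$ because $\partial_r$ is tangent to $\partial M$, and $h(x,0)=0$ because $\Sigma$ is free boundary. Theorem \ref{pde}, with $\beta>\alpha$, provides a solution with the regularity in a).

At $t=0$ we have $H=0$ and $\partial_tu=1$. After decreasing $T$, we have $|H|\leq\frac12$ and $\partial_tu>0$ throughout. Hence $(x,t)\mapsto(x,u(x,t))$ is a $C^1$ diffeomorphism onto $U=\{0\leq r<u(x,T)\}$, smooth for $t>0$. This gives b).
\end{proof}

For $t>0$, the field $\rho N$ is tangent to $\partial M$, carries leaves to leaves, and changes their area element at the rate $\rho H$. Thus every smooth function $f$ on $U\setminus\Sigma$ satisfies
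\begin{equation}\label{transport}
\frac{d}{dt}\int_{\Sigma_t}f\,dA=\int_{\Sigma_t}\rho\,\big(N(f)+Hf\big)\,dA.
\end{equation}

\section{Local rigidity}\label{local}

All three theorems will follow from the next statement.

\begin{proposition}\label{split}
Assume that $R^M$ and $H^{\partial M}$ are bounded below. Let $\Sigma$ be a properly embedded, two-sided, free boundary minimal surface. Suppose that, for some $C>0$, all nearby free boundary surfaces $S$ satisfy
\begin{equation}\label{hyp}
|S|\geq|\Sigma|\qquad\text{and}\qquad 2\pi\chi(\Sigma)-I(S)\leq C\big(|S|-|\Sigma|\big).
\end{equation}
Then the normal exponential map of $\Sigma$ is an isometry from $((-\epsilon,\epsilon)\times\Sigma,dt^2+g_\Sigma)$ onto a neighborhood of $\Sigma$, for some $\epsilon>0$. Moreover $I(\Sigma)=2\pi\chi(\Sigma)$, $K=\frac12\inf R^M$ on $\Sigma$, and $k=\inf H^{\partial M}$ on $\partial\Sigma$.
\end{proposition}

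\begin{proof}
Replacing $g$ by $Cg$ multiplies areas by $C$ and leaves $I$ unchanged, so we may take $C=1$. Let $\Sigma_t$ be the flow of Proposition \ref{flow}, with $T$ so small that every $\Sigma_t$ satisfies \eqref{hyp}. Define
\[
E(t)=|\Sigma_t|-|\Sigma|,\qquad W(t)=\int_{\Sigma_t}(1-\log\rho)\,dA-|\Sigma|.
\]
Both functions are continuous on $[0,T)$, smooth for $t>0$, and zero at $t=0$.

By \eqref{transport}, $E'=\int_{\Sigma_t}H(1-H)\,dA$. Since $H\leq-\log\rho$, it follows that
\begin{equation}\label{first}
E+E'\leq E+\int_{\Sigma_t}H\,dA\leq W.
\end{equation}
Next apply \eqref{transport} to $f=1-\log\rho$, for which $\rho N(f)=N(H)$:
\[
W'=\int_{\Sigma_t}N(H)\,dA+\int_{\Sigma_t}H\rho(1-\log\rho)\,dA.
\]
By Proposition \ref{identity} and \eqref{hyp}, the first integral is at most
\[
E-\frac12\int_{\Sigma_t}\big(H^2+|\nabla N|^2\big)\,dA.
\]
For the second, the bounds $1-\rho^{-1}\leq\log\rho\leq\rho-1$ give $1-H^2\leq\rho(1-\log\rho)\leq1$. Its integrand is therefore at most $H+|H|^3\leq H+\frac12H^2$. Adding the two estimates and using \eqref{first}, we obtain
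\begin{equation}\label{second}
W'\leq W-\frac12\int_{\Sigma_t}|\nabla N|^2\,dA.
\end{equation}

By \eqref{second}, $e^{-t}W$ is nonincreasing, so $W\leq0$. Then $e^tE$ is nonincreasing by \eqref{first}, so $E\leq0$. But $E\geq0$ by hypothesis, so $E\equiv0$. Now \eqref{first} forces $W\equiv0$, and \eqref{second} gives $\nabla N=0$ on $U\setminus\Sigma$.

The same argument applies on the other side of $\Sigma$. Reversing the normal there, we obtain a continuous unit field $N$ on a full neighborhood of $\Sigma$ that is normal to $\Sigma$, tangent to $\partial M$, and parallel off $\Sigma$. In coordinates, $\partial_iN^j=-\Gamma^j_{il}N^l$ off $\Sigma$. The right side is continuous across $\Sigma$, so $N$ is $C^1$, the equation holds everywhere, and $N$ is smooth. The flow of this parallel field preserves $g$ and $\partial M$, and its trajectories are the geodesics normal to $\Sigma$. This gives the asserted isometry.

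In the product, $R^M=2K$ and $H^{\partial M}=k$. Hence
\[
2\pi\chi(\Sigma)=\int_\Sigma\tfrac12R^M\,dA+\int_{\partial\Sigma}H^{\partial M}\,dL\geq I(\Sigma)\geq2\pi\chi(\Sigma),
\]
where the last inequality is \eqref{hyp} for $S=\Sigma$. Equality throughout gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Being locally area-minimizing, $\Sigma$ is minimal, and nearby surfaces $S$ satisfy $|S|\geq|\Sigma|$. Since $I(\Sigma)=2\pi\chi(\Sigma)$,
\[
2\pi\chi(\Sigma)-I(S)=-\tfrac12\inf R^M\big(|S|-|\Sigma|\big)-\inf H^{\partial M}\big(|\partial S|-|\partial\Sigma|\big).
\]
The last term, with its sign, is nonpositive under i) by mean convexity, and it vanishes under ii). So \eqref{hyp} holds with $C=1+|\inf R^M|$, and Proposition \ref{split} applies.
\end{proof}

\begin{remark}
The theorem is unaffected if ``nearby'' is read in the $C^\infty$ topology. Indeed, $\Sigma$ is stationary under free boundary mean curvature flow. By continuous dependence and parabolic smoothing, that flow takes a $C^{2,\alpha}$-small free boundary graph, in unit time, to a $C^\infty$-small one of no greater area. Under i), curve shortening in $\partial M$ does the same for the boundary curves. So \eqref{hyp} still holds.
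\end{remark}

\section{Global rigidity}

As in \cite{A}, least area disks are supplied by the following theorem of Meeks and Yau \cite{MY1,MY2}.

\begin{theorem}[Meeks and Yau]\label{MY}
Let $(M,g)$ be a compact three-manifold with mean convex boundary and $\mathcal F_M\neq\emptyset$. Then some disk in $\mathcal F_M$ has area $\mathcal A$, and every such disk is a properly embedded free boundary minimal disk.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainB}]
Suppose that the left side of \eqref{global} is at least $2\pi$. We must show that it equals $2\pi$ and that the universal cover splits.

Let $\Sigma\in\mathcal F_M$ be any disk of area $\mathcal A$. It is two-sided, and Theorem \ref{MY} applies to it. Nearby surfaces $S$ belong to $\mathcal F_M$, so $|S|\geq|\Sigma|$ and
\[
I(S)\geq\tfrac12\inf R^M\,|S|+\inf H^{\partial M}\,\mathcal L\geq2\pi+\tfrac12\inf R^M\big(|S|-|\Sigma|\big).
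\]
Thus Proposition \ref{split} applies to $\Sigma$. In particular $I(\Sigma)=2\pi$. The left side of \eqref{global} is at most $I(\Sigma)$, so it equals $2\pi$.

Fix one such disk $(\Sigma_0,g_0)$, with unit normal $N_0$. Extend $(M,g)$ to a closed Riemannian manifold, and define $\Psi(t,x)=\exp_x(tN_0(x))$ on $\mathbb R\times\Sigma_0$. Let $J$ be the set of $t$ for which $\Psi(t,\cdot)$ is an isometric immersion of $\Sigma_0$ into $M$ that belongs to $\mathcal F_M$ and has unit normal $\partial_t\Psi$. This set contains $0$, and it is closed by continuity. If $t\in J$, the disk $\Psi(t,\cdot)$ has area $\mathcal A$. By the previous paragraph, $\Psi$ then maps some product $(t-\epsilon,t+\epsilon)\times\Sigma_0$ isometrically onto an open subset of $M$. Hence $J$ is open, and $J=\mathbb R$.

So $\Psi:(\mathbb R\times\Sigma_0,dt^2+g_0)\to M$ is a local isometry of manifolds with boundary. Its domain is complete and simply connected, so it is the universal covering. The curvatures of $g_0$ are given by Proposition \ref{split}.
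\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
The Plateau solution $\hat\Sigma$ is an embedded disk \cite{MY2}, so it belongs to $\mathcal F_M$. By \eqref{global},
\[
|\hat\Sigma|\geq\mathcal A\geq\inf H^{\partial M}\,\mathcal L-2\pi.
\]
If the two ends agree, then equality holds in \eqref{global}, and Theorem \ref{mainB} gives the splitting.
\end{proof}

\end{document}
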